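\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\mZ}{{\mathcal Z}}
\newcommand{\Wk}{W^k(\mathfrak{gl}_N,f)}
\newcommand{\Wl}{\W_{\rm lim}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\slh}{\widehat{\mathfrak{sl}}_2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}

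\begin{document}

\begin{center}
{\Large\bf On Lepowsky-Wilson type limits of the deformed $W_N$ algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
Every $W$-algebra of type $A$, for any nilpotent element and any level, is shown to arise, up to free fields, from the deformed $W_N$ algebra when $q\to1$ and $t$ tends to a root of unity. The limit is taken on the Fock space and yields a free field realization in the principal gradation, which we identify with a twisted Wakimoto module. The principal bosonization of $\slh$ is the first nontrivial case.
\end{abstract}

\section{Introduction}

Lepowsky and Wilson studied modules over an affine Lie algebra by factoring out the principal Heisenberg subalgebra. What remains is a module over their $\mZ$-algebra \cite{LW}. Hara, Jimbo, Konno, Odake and Shiraishi \cite{HJKOS} realized $\slh$ in this picture by three bosons, at any level $k\ne0,-2$. They derived the realization from the bosonization of the deformed Virasoro algebra, by setting $t=-q^{(k+2)/2}$ and letting $q\to1$. The submodules of the resulting Fock spaces were determined in \cite{HJM}.

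It was proposed in \cite{HJKOS} that the deformed $W_N$ algebra \cite{FF,AKOS} tends in the same way to the $\mZ$-algebra of $\widehat{\mathfrak{sl}}_N$ when $t$ approaches a primitive $N$-th root of unity. Odake \cite{Od} derived the $\mZ$-algebra relations under the assumption that the deformed currents vanish at $q=1$. He also pointed out that for $N\ge3$ this assumption fails when the bosonized currents are expanded on the Fock space.

In this note we let $t$ approach a root of unity of \emph{arbitrary} order $r$, along the curve $t^r=q^{k+N}$. The limit then depends on the highest weight. Up to free fields, it is the $W$-algebra $\Wk$, and every nilpotent element $f$ with at most $r$ Jordan blocks occurs. The limit does exist on the Fock space, provided that the Fock space is given a suitable integral form, and no level has to be excluded (Theorem \ref{main}). For $r=1$ this is the familiar conformal limit. For $N=r=2$ and $f=0$ it is the realization of \cite{HJKOS}. The integral form is attached to a coisotropic subvariety in a space of periodic difference operators. In the case of \cite{HJKOS} this subvariety happens to be linear, which explains why a direct expansion works there.

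The Wakimoto realization of $W$-algebras, with which we identify the limit, is due to Genra \cite{Ge}. The appearance of general nilpotent elements is suggested by instanton counting on $\C\times\C/\Z_r$ \cite{Wy,KT}. A different limit, in which $q$ and $t$ approach the same root of unity, is studied in \cite{IOY,Sp}. Deformations of subregular $W$-algebras are constructed in \cite{Ha,BBF}; in contrast, a single deformed algebra serves here for all $f$. We treat $\log q$ as a formal parameter, and we do not consider types other than $A$.

The results are stated in Section 2 and proved in Sections 3 and 4.

\section{Free field realization of $\Wk$}

\subsection{$\Wk$ in the principal picture}

Fix $N\ge2$, $r\ge1$, a primitive $r$-th root of unity $\omega$, and $k\in\C$. Put $K=k+N$ and $\g=\mathfrak{gl}_N$. Take a Young diagram with $N$ boxes and at most $r$ rows, and number its boxes down the successive columns. Assign distinct $r$-th roots of unity to the rows, and let $s_i$ be the one assigned to the row of box $i$. Set
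\[
s={\rm diag}(s_1,\dots,s_N),\qquad f=\sum E_{il},
\]
where the sum is over the pairs such that $l$ is the right neighbour of $i$. Grade $\g$ by $\deg E_{il}={\rm col}(i)-{\rm col}(l)$. Then $f\in\g_{-1}$, and $\g_0$ consists of block diagonal matrices, with one block for each column. The centralizer $\g^f$ preserves the spaces $\ker f^j$, so $\g^f\subset\g_{\le0}$ and the grading is good. We call $i<N$ \emph{inner} if the boxes $i$ and $i+1$ lie in the same column.

Let $G_0$ be the group of $\g_0$, and $B\subset G_0$ the upper triangular subgroup, with Lie algebra $\bo$. Let $\mu$ run over the $d=\dim\g_0/\bo$ pairs $(i,l)$ in a common column with $i>l$. The matrix $\bn=1+\sum\gamma^{il}E_{il}$ gives coordinates on $B\backslash G_0$. For $\xi\in\g_0$, let $v_\xi$ be the vector field of the flow $Bg\mapsto Bge^{\epsilon\xi}$.

Let $\A$ be the vertex algebra of free fields $\beta_\mu,\gamma^\mu,b_1,\dots,b_N$, where $\gamma^\mu$ has weight $0$ and the others have weight $1$, with
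\[
\beta_\mu(x)\gamma^{\mu'}(0)\sim\frac{\delta_{\mu\mu'}}{x},\qquad
b_i(x)b_j(0)\sim\frac{K(\delta_{ij}-1)}{x^2}.
\]
We allow power series in the undifferentiated $\gamma^\mu$. An element of weight one is the sum of a vector field $\sum v^\mu(\gamma)\beta_\mu$, a term $\sum c_j(\gamma)b_j$, and a one-form $\sum\theta_\mu(\gamma)\partial\gamma^\mu$. By $\Wk$ we mean the tensor product of $W^k(\mathfrak{sl}_N,f)$ with the algebra of the boson $\sum b_i$. We use the following facts; see \cite{Wak,Fr} for the first, and \cite{KW} and \cite[Section 2, Theorems C and D]{Ge} for the others.

\begin{itemize}
\item[(W1)] For every $k$, a universal affine vertex algebra of $\g_0$ is embedded in $\A$ by currents
\[
J^W_\xi=v_\xi+\sum_j(\bn\xi\bn^{-1})_{jj}\,b_j+(\text{a one-form}),\qquad\xi\in\g_0 .
\]
\item[(W2)] For every $k$, the Miura map embeds $\Wk$ in this affine algebra. The image is freely generated by $\dim\g_0$ elements, one of weight $j+1$ for each basis vector of $\g^f\cap\g_{-j}$. They are normally ordered differential polynomials in the $J^W_\xi$ with coefficients in $\C[k]$. For $K\ne0$ the image contains a conformal vector of $\A$ which defines the weights above.
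\item[(W3)] Let $K\ne0$ and $\partial\phi_i=(b_i-b_{i+1})/K$. There are screening charges $Q^W_i:\A\to\A e^{\phi_i}$ $(1\le i<N)$, the residues of currents $S_i^W$. For inner $i$, the current $S^W_i$ is a nonzero vector field times $e^{\phi_i}$, and $Q^W_i$ kills the $J^W_\xi$. For the other $i$,
\[
S^W_i=(\bn f\bn^{-1})_{i,i+1}\,e^{\phi_i}.
\]
For $k$ outside a countable set, the joint kernel of the inner $Q_i^W$ is the affine algebra, and the joint kernel of all $Q^W_i$ is $\Wk$.
\end{itemize}
Allowing power series does not enlarge these kernels. Indeed, the inner charges commute with the diagonal torus, and their polynomial kernel is finite-dimensional in each weight.

Let $\sigma$ be the automorphism of $\A$ which fixes the $b_i$ and multiplies $\beta_{il}$, $\gamma^{il}$ by $s_i/s_l$, $s_l/s_i$. Then $\sigma J^W_\xi=J^W_{s\xi s^{-1}}$. We write fields on twisted modules as $P(\z)=\sum_{n\in\Z}P_n\z^{-n}$, with
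\begin{equation}\label{cyl}
P(e^x\z)P'(\z)=(Y(P,x)P')(\z),\qquad(\sigma P)(\z)=P(\omega\z)
\end{equation}
(cf.\ \cite{Li}). Thus $\partial$ acts as $D=\z\,d/d\z$. For $u\in\C^N$, the \emph{twisted Wakimoto module} $\F^W_u$ (cf.\ \cite{Sz}) is the Fock space generated by a vector which is killed by the positive modes of $\beta,\gamma,b$, with $b_{i,0}=u_i$. The fields $\beta,\gamma$ have no zero modes. When $f=0$ and $r=N$, the gradation by modes is the principal gradation of $\widehat{\mathfrak{gl}}_N$.

\subsection{Connection with the deformed $W_N$ algebra}

Let $\hbar$ be a formal variable, and set
\[
h=\hbar^2,\qquad\kappa=K/r,\qquad q=e^h,\qquad t=\omega^{-1}e^{\kappa h},\qquad p=q/t .
\]
Consider bosons $\la_i(\z)=\sum_n\la_{i,n}\z^{-n}$ $(1\le i\le N)$ with $\la_{i,0}=-hu_i/r$ and, for $n\neq0$,
\begin{equation}\label{bos}
[\la_{i,n},\la_{i,m}]=0,\qquad
[\la_{i,n},\la_{j,m}]=\frac{(1-q^n)(1-t^{-n})}{n}\,\delta_{n+m,0}\quad(i<j).
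\end{equation}
Let $\F_u$ be their Fock space over $\C((\hbar))$. The deformed currents are
\begin{equation}\label{Wj}
W_j(\z)=\sum_{i_1<\dots<i_j}:\Lambda_{i_1}(p^{j-1}\z)\Lambda_{i_2}(p^{j-2}\z)\cdots\Lambda_{i_j}(\z):\,,
\qquad\Lambda_i(\z)=s_i:e^{\la_i(\z)}:\,,
\end{equation}
for $1\le j\le N$. These are the currents of \cite{FF,AKOS} dressed by one auxiliary boson. Explicitly, for $K\ne r$ put $\la_{*,n}=\sum_ip^{in}\la_{i,n}/\sum_ip^{in}$. Then the $\la_{i,n}-\la_{*,n}$ commute with $\la_*$ and are the bosons $h^i_n$ of \cite{Od}.

The operator product of two fields is obtained by expanding $P(e^x\z)P'(\z)$ first in $\hbar$ and then in $x$. Let $\W$ be the smallest $\C((\hbar))$-space of fields which contains $1$ and all $W_j(\omega^a\z)$, and is closed under taking coefficients of operator products. A \emph{lattice} in $\F_u$ is a graded $\C[[\hbar]]$-submodule spanned by a basis of $\F_u$.

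Our main result is the following.

\begin{thm}\label{main}
For every $k\in\C$, every $r$, every Young diagram with $N$ boxes and at most $r$ rows, and every $u\in\C^N$, there is a lattice $\F^\circ_u\subset\F_u$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The fields in $\W$ which preserve $\F_u^\circ$ induce on $\F^\circ_u/\hbar\F^\circ_u$ a vertex algebra isomorphic to
\[
\Wk\otimes\cS .
\]
Here $\cS$ is generated by $Nr-\dim\g_0$ free fields $\chi$ of weight $1/2$. Their operator products are simple poles, given by a skew form with kernel of dimension $\gcd(r,N-1)-1$.
\item[\rm(ii)] As a module over this algebra, $\F^\circ_u/\hbar\F^\circ_u$ is the tensor product of $\F^W_u$ and a twisted Fock space of $\cS$.
\end{enumerate}
\end{thm}

The factor $\cS$ is absent exactly when the diagram is a rectangle with $r$ rows. In all cases the module has $N$ oscillators in each positive degree.

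Under two nondegeneracy conditions, the undeformed algebra acts even before $\hbar$ is set to zero. The second condition is automatic when $r$ divides $N$.

\begin{thm}\label{triv}
Suppose that $k\ne-N$ and $\gcd(r,N-1)=1$. Then the $\hbar$-adic completion of the algebra of fields in $\W$ preserving $\F^\circ_u$ is isomorphic to $(\Wk\otimes\cS)[[\hbar]]$, compatibly with $\sigma$.
\end{thm}

\subsection{The case of the $\mZ$-algebra}

Let $N=r=2$, $f=0$ and $s={\rm diag}(1,-1)$. The lattice constructed below is then generated by the negative modes of $h^{-1}(\la_1-\la_2)$, the odd negative modes of $\la_1$, and the even negative modes of $h^{-1}\la_1$. For $k\ne0$, define odd bosons $\phi_0,\phi_2$ and an even field $D\phi_1$ (the notation is that of \cite{HJKOS}, and is used in this paragraph only) by
\[
h^{-1}(\la_1-\la_2)\to\tfrac12(D\phi_1+D\phi_2),\qquad\la_1\to(\phi_0+\phi_2)/k .
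\]
By \eqref{bos} they commute with each other, and the $n$-th and $(-n)$-th modes of $D\phi_0,D\phi_1,D\phi_2$ have commutators $4kn$, $4(k+2)n$, $-4kn$. From \eqref{Wj} we get
\[
\frac{W_1(\z)}{h}\to\frac12:(D\phi_1+D\phi_2)\,e^{(\phi_0+\phi_2)/k}:\,,\qquad
\frac{W_2(-\z)-W_2(\z)}{2h}\to\frac12D\phi_0 .
\]
These are the currents of \cite[Proposition 2.1]{HJKOS}. Theorem \ref{main} extends that realization to $k=0,-2$ and identifies its Fock space with a twisted Wakimoto module.

\medskip
\noindent{\it Remark.}\quad
Let $r=N$ and $f=0$, with $N$ arbitrary. On the variety $Z$ of Section 3.2 all solutions of the operator \eqref{L} are $N$-periodic, so this operator is $1-\mathsf D^N$. By \eqref{lead}, the fields $W_1,\dots,W_{N-1}$ and $\sum_i\la_i(p^{-i}\z)$ are therefore divisible by $h$ on $\F^\circ_u$. For $k\neq0$ the sum $\sum_ip^{in}$ vanishes to order at most one in $h$, so the $\la_{*,n}$ preserve $\F_u^\circ$. Hence the undressed currents are divisible by $h$ as well. The expansion assumed in \cite{HJKOS,Od} thus holds on this lattice.

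\section{Construction of the lattice}

\subsection{Operator products}

For $a\in\Z/r$, let $\la_i[a]$ be a symbol for the field $\la_i(\omega^a\z)$, and let $\sigma\la_i[a]=\la_i[a+1]$. Put $\ell(x)=\log(1-h/x)$. By \eqref{bos}, the polar part of the contraction of $\la_i(\omega^ae^x\z)$ with $\la_j(\omega^c\z)$ vanishes for $i=j$, and equals
\begin{equation}\label{prop}
\langle\la_i[a],\la_j[c]\rangle(x)=\delta_{a,c}\,\ell(x)-\delta_{a,c+1}\,\ell(x+\kappa h)\qquad(i<j).
\end{equation}
The case $i>j$ follows from $\langle P,P'\rangle(x)=\langle P',P\rangle(-x)$. All such expressions are expanded in $h$. Write
\[
z_i=\sum_a\la_i[a]=-hb_i,\qquad\la'_i[a]=\la_i[a]-z_i/r .
\]
The $b_i$ have no contraction with the $\la'$, and $\langle b_i,b_j\rangle=K(\delta_{ij}-1)/x^2+O(h)$. Wick's formula with the contractions \eqref{prop} makes
\[
\V=\C[[\la']]\,[\,\partial^{m+1}\la',\partial^mb\mid m\ge0\,]\,[[h]]
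\]
a vertex algebra modulo each power of $h$.

To $P\in\V$ we attach a field $P(\z)$ on $\F_u$ by subtracting only the polar parts of the contractions. That is, $P(\z)$ is the normally ordered expression plus its self-contractions with the regular parts. The series converge $\hbar$-adically, since all modes of $\hbar^{-1}\la'$ and $b$ preserve the lattice generated by their negative modes. Wick's theorem gives \eqref{cyl}. Summing the residues at the $r$ possible poles, we obtain
\begin{equation}\label{zero}
\Bigl[\oint H(\z')\frac{d\z'}{2\pi\sqrt{-1}\,\z'},\,P(\z)\Bigr]=r\,(H_{(0)}P)(\z)\qquad\text{if }\sigma H=H .
\end{equation}

Let $W_j[a]\in\V$ be obtained from \eqref{Wj} by replacing $\la_i(p^m\z)$ with $e^{m(1-\kappa)h\partial}\la_i[a+m]$. Its field is $W_j(\omega^a\z)$ times a unit of $\C[[h]]$, because the self-contractions do not depend on $i_1<\dots<i_j$. The same formula with the indices restricted to one column defines the \emph{column currents}.

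The algebra $\V$ is graded by $\deg\la'=0$, $\deg b=\deg\partial=1$, $\deg h=-1$. An element of degree zero, such as $W_j[a]$, has the form $\sum_{l\ge0}h^lP^{(l)}$, where $P^{(l)}$ is a differential polynomial with $l$ derivatives over $\cO=\C[[\la_i[a]]]$. We call $P^{(0)}\in\cO$ its \emph{classical part}. The leading term of \eqref{prop} defines a Poisson bracket on $\cO$:
\begin{equation}\label{PB}
\{\la_i[a],\la_j[c]\}=\delta_{a,c+1}-\delta_{a,c}\quad(i<j),\qquad\{\la_i[a],\la_i[c]\}=0 .
\end{equation}
Since \eqref{prop} is a series in $h/x$, Wick's formula has the following consequence for elements of degree zero.
\begin{itemize}
\item[(C)] Up to terms with more derivatives, $P_{(-1)}P'$ is the commutative product. Likewise, for $H\in\cO$, the operator $h^{-1}H_{(0)}$ is the derivation which extends $\{H,\cdot\}$ and commutes with $\partial$.
\end{itemize}

The $z_i$ are Poisson central. On the Fourier component of $\la'$ attached to an $r$-th root of unity $\varpi\ne1$, the bracket is proportional to the matrix with $0$ on the diagonal, $1$ above it and $\varpi$ below it. Subtracting consecutive rows shows that a null vector must be proportional to $(1,\varpi,\dots,\varpi^{N-1})$. This vector is null exactly when $\varpi^{N-1}=1$. So the bracket on the span of the $\la'$ has a kernel of dimension $\gcd(r,N-1)-1$.

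\subsection{Periodic difference operators}

The classical parts $w_j[a]$ of the $W_j[a]$ are given by a lattice Miura transformation (cf.\ \cite{FRS}). With $\Lambda_i[a]=s_ie^{\la_i[a]}$ and $(\mathsf D\psi)[a]=\psi[a+1]$, it reads
\begin{equation}\label{L}
(1-\Lambda_N\mathsf D)\cdots(1-\Lambda_1\mathsf D)=1+\sum_{j=1}^N(-1)^jw_j\mathsf D^j .
\end{equation}
Let $\psi$ be a function on $\Z$ killed by this operator. Put $\psi_1=\psi$, $\psi_{i+1}=(1-\Lambda_i\mathsf D)\psi_i$, and $\Psi=(\psi_1,\dots,\psi_N)^t$. Then
\[
\Psi[a]=A[a]\Psi[a+1],\qquad A[a]=U\,{\rm diag}(\Lambda_i[a]),\qquad U=\bigl(1-\textstyle\sum_iE_{i,i+1}\bigr)^{-1}.
\]
The monodromy $M=A[0]\cdots A[r-1]$ is upper triangular. A bar will denote the block diagonal part of a matrix. The blocks of $\bar A$ and $\bar M$ are the corresponding matrices for the single columns.

We have $\Psi[0]=C\,(\psi[0],\dots,\psi[N-1])^t$, where $C$ is invertible and lower triangular with first column $(1,\dots,1)^t$. Let $C_0\in G_0$ be made of the analogous matrices for the columns. The entries of $C^{-1}MC$ are polynomials in the $w_j[a]$. The entries of $C_0^{-1}\bar MC_0$ and of $T=C_0^{-1}\bar A[0]\sigma(C_0)$ are polynomials in the classical parts of the column currents.

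At the origin $\la=0$, the matrix $A[a]=Us$ is conjugate to a companion matrix, so it is cyclic. The matrix $s(1+f)^{1/r}$ is also cyclic and upper triangular, with the same diagonal. An invariant subspace of a cyclic matrix is determined by its characteristic polynomial. Hence $Us=C^\circ s(1+f)^{1/r}(C^\circ)^{-1}$ for an upper triangular $C^\circ$. We multiply $C$ and $C_0$ on the right by constant matrices so that their values at the origin become $C^\circ$ and $\bar C^\circ$. Then
\begin{equation}\label{orig}
C^{-1}MC=1+f,\qquad T=s\qquad\text{at the origin}.
\end{equation}

Let $I\subset\cO$ be the ideal generated by the functions $m_X=-\tr X(M-1)$, $X\in\g_0$. It is $\sigma$-stable, and it defines the formal subscheme $Z=\{\bar M=1\}$. On $Z$ we define an $r$-periodic sequence by $X[0]=X$ and $X[a+1]=\bar A[a]^{-1}X[a]\bar A[a]$. Put $\rho_i[a]=\sum_{l<i}X[a]_{il}$ and $\rho_{N+1}=0$. Let $\nu[a]\in\g_0$ be the lower triangular matrix with zero row sums which agrees with $X[a]$ below the diagonal, and write $\nu=\nu[0]$. Multiplying out the recursion gives
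\begin{equation}\label{rec}
X[a+1]_{ii}-X[a]_{ii}=\rho_i[a]-\rho_{i+1}[a].
\end{equation}

\begin{lem}\label{geo}
\begin{enumerate}
\item[\rm(i)] On $Z$ we have
\begin{equation}\label{ham}
\frac{\partial m_X}{\partial\la_j[a]}=-X[a+1]_{jj},\qquad
\{m_X,\la_j[a]\}=\rho_j[a+1]-\rho_{j+1}[a].
\end{equation}
On $Z$ the derivation $\{m_X,\cdot\}$ kills the $w_j[a]$ and the classical parts of the column currents. It sends $C$ to $\nu C$ and $C_0$ to $\nu C_0$.
\item[\rm(ii)] $Z$ is smooth and coisotropic, of codimension $d$ in $\{z=0\}$. The Hamiltonian vectors of $I$ at the origin span a space of dimension $d$.
\item[\rm(iii)] This space contains every vector of $T_0Z$ which kills all the $w_j[a]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first formula follows from $\partial A[a]/\partial\la_j[a]=A[a]E_{jj}$ and $\bar M=1$. Together with \eqref{PB} it gives
\[
\{m_X,\la_j[a]\}=-\sum_{i<j}(X[a+2]-X[a+1])_{ii}-\sum_{i>j}(X[a+1]-X[a])_{ii},
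\]
and the sums telescope by \eqref{rec}.

The matrix $\nu[a]U$ is strictly lower triangular. Hence $U^{-1}\nu[a]U$ is lower triangular, with diagonal entries $-\rho_{j+1}[a]$. It also lies in $\g_{\le0}$, so it is block diagonal. Therefore the lower triangular matrix $A[a]^{-1}\nu[a]A[a]-\nu[a+1]$ is unchanged if we replace $A$ by $\bar A$, and then each $\nu[\cdot]$ by the upper triangular matrix $\nu[\cdot]-X[\cdot]$. It is thus diagonal, with entries $\rho_j[a+1]-\rho_{j+1}[a]$. This shows that
\[
\{m_X,A[a]\}=\nu[a]A[a]-A[a]\nu[a+1].
\]
So the flow is the gauge transformation $\delta\Psi[a]=\nu[a]\Psi[a]$, both for the whole system and for each column. The first row of each block of $\nu[a]$ is zero. Hence the scalar solutions do not change, and the remaining assertions follow.

(ii) On $Z$ we have $\{m_X,\bar M\}=[\nu,\bar M]=0$, so $\{I,I\}\subset I$. Since $M_{ii}=e^{z_i}$, the ideal $I$ is generated by the $z_i$ and the $d$ functions $m_{E_{il}}$ with $i>l$. The $z_i$ are central, while the Hamiltonian vectors of these $d$ functions move $C_0$ in independent directions. So the $N+d$ generators have independent differentials.

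(iii) Let $\delta$ be such a vector. The matrix $\nu'=(\delta C)C^{-1}$ is lower triangular with zero row sums. Since $\delta$ kills $C^{-1}MC$, we have $\delta M=[\nu',M]$. Tangency to $Z$ means that $\delta M\in\g_{<0}$. By \eqref{orig} and the injectivity of ${\rm ad}\,f$ on $\g_{>0}$, this forces $\nu'\in\g_{\le0}$, and hence $\nu'\in\g_0$. After subtracting the Hamiltonian vector of $m_{\nu'}$ we may assume that $\delta C=0$. But the $w_j[a]$ and $C$ determine, for each $i$, the space of solutions with $\psi_{i+1}=0$. This space determines $(1-\Lambda_i\mathsf D)\cdots(1-\Lambda_1\mathsf D)$. Applying this over the dual numbers, we get $\delta=0$.
\end{proof}

\subsection{Straightening $Z$}

Let $\eta_\mu$ be a basis of the linear forms in $\la'$ which vanish on $T_0Z$. By Lemma \ref{geo}(ii) they span an isotropic space of dimension $d$, which meets the kernel of the bracket trivially. So we can complete them to a basis $\eta_\mu,\gamma^\mu,y$ of the span of the $\la'$ such that $\{\eta_\mu,\gamma^{\mu'}\}=\delta_{\mu\mu'}$, the only other nonzero brackets being among the $y$. We take the spans of the $\gamma$ and of the $y$ to be $\sigma$-stable. The number of $y$'s is $N(r-1)-2d=Nr-\dim\g_0$.

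\begin{lem}\label{str}
There are $\sigma$-invariant homogeneous polynomials $H_m(\la')$ of degree $m\ge3$ such that the automorphism $\cdots e^{-\{H_4,\cdot\}}e^{-\{H_3,\cdot\}}$ maps $I$ to the ideal $(z,\eta)$.
\end{lem}

\begin{proof}
The ideal $I$ is generated by the $z_i$ and by elements $\eta_\mu-a_\mu(\gamma,y)$, where the $a_\mu$ vanish to order $m-1\ge2$. The bracket of two such elements depends only on $\gamma,y$ and lies in $I$, so it is zero:
\[
\partial a_{\mu'}/\partial\gamma^\mu-\partial a_\mu/\partial\gamma^{\mu'}=\{a_\mu,a_{\mu'}\}.
\]
The right side has order at least $2m-4>m-2$. Hence the terms of degree $m-1$ in the $a_\mu$ are $\partial H_m/\partial\gamma^\mu$ for some $H_m(\gamma,y)$. By averaging we may take $H_m$ to be $\sigma$-invariant. Applying $e^{-\{H_m,\cdot\}}$ removes these terms, and we continue with $m+1$.
\end{proof}

The $H_m$ do not depend on $k$. Define
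\[
\Gamma=\cdots\exp(-h^{-1}H_{4\,(0)})\exp(-h^{-1}H_{3\,(0)}).
\]
If each $\partial^n\la'$ has order $1$ and $h$ has order $2$, then $h^{-1}H_{m\,(0)}$ raises the order by at least $m-2$. So $\Gamma$ converges to a graded automorphism of $\V$ which commutes with $\sigma$. The zero mode of $h^{-1}H_m(\z)$ is divisible by $\hbar^{m-2}$ on the lattice generated by $\hbar^{-1}\la'$ and $b$. By \eqref{zero}, a convergent product of exponentials of these zero modes gives a graded automorphism $G$ of $\F_u$ with
\[
GP(\z)G^{-1}=(\Gamma P)(\z).
\]

Now put $\beta'_\mu=\eta_\mu/h$ and $\chi=y/\hbar$. Let $\R_0$ be the ring of differential polynomials in $\beta',\gamma,b,\chi$, with power series allowed in $\gamma$, and let $\R=\R_0[[\hbar]]$. The contractions of these generators are regular at $\hbar=0$. Their limits are those of $\A\otimes\cS$, except for a term $\langle\beta'_\mu,\beta'_{\mu'}\rangle=c_{\mu\mu'}/x^2$ with $c$ symmetric. We remove it by setting $\beta_\mu=\beta'_\mu-\frac12\sum c_{\mu\mu'}\partial\gamma^{\mu'}$. Thus
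\[
\R/\hbar\R=\R_0=\A\otimes\cS .
\]
Let $\F'_u$ be the lattice generated by the negative modes of $\beta,\gamma,b,\chi$. The fields of $\R$ preserve it; power series in $\gamma$ converge because $\gamma$ has no zero modes and its self-contractions are divisible by $h$. We define
\[
\F^\circ_u=G^{-1}\F'_u .
\]
For $N=r=2$ and $f=0$, the equations of $Z$ are $z=0$ and $\la'_1=\la'_2$. Then $G=1$, and we get the lattice of Section 2.3.

From now on we embed $\V$ in $\R$ through $\Gamma$ and work on $\F'_u$. By (C) and Lemma \ref{str}, we may regard $z,\eta,\gamma,y$ as formal coordinates for $\cO$ in which $Z=\{z=\eta=0\}$. Let $\Phi=\{z=\eta=y=0\}$. If $P$ has degree zero and $P^{(0)}\in I$, then Taylor expansion gives
\begin{equation}\label{lead}
h^{-1}P=\sum_\mu\{P^{(0)},\gamma^\mu\}\big|_\Phi\,\beta_\mu-\sum_j\frac{\partial P^{(0)}}{\partial z_j}\Big|_\Phi\,b_j+(\text{a one-form})+O(\hbar).
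\end{equation}

The quotient $\F'_u/\hbar\F'_u$ is the twisted Fock space of $\R_0$. A nonzero element of $\R_0$ has a nonzero field on it. Indeed, passing to the normally ordered expression is invertible, and the creation parts of the free fields and their derivatives are algebraically independent. So the algebra in Theorem \ref{main}(i) is the image $\Wl$ of $\W\cap\R$ in $\R_0$.

Let $\W^0\subset\V$ be the $\C$-span of $1$ and the iterated products of the $W_j[a]$ and their derivatives, each multiplied by the power of $h$ which makes its degree zero. It spans $\W$ over $\C((\hbar))$. A nonzero element of $\W^0$ has the form $h^e(v+O(\hbar))$, with $e\in\frac12\Z_{\ge0}$ and $0\neq v\in\R_0$ of weight $e$. Every finite-dimensional subspace of $\W^0$ has a basis whose leading coefficients $v$ are independent. Hence $\Wl$ is spanned by these leading coefficients.

\section{Screening currents and the limit algebra}

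\subsection{Screening currents}

In this subsection $K\ne0$. We rewrite one family of the screening currents of \cite{FF,AKOS} in the present language. Fix $i<N$. By Fourier transform in $a$, the equations
\[
e^{-\kappa h\partial}\varphi[a+1]-\varphi[a]=\la_i[a]-\la_{i+1}[a]\qquad(a\in\Z/r)
\]
have a unique solution in which each $\varphi[a]-\phi_i$ is a linear element of $\V$ of degree zero. Set
\[
S[a]=(s_i/s_{i+1})^ae^{\varphi[a]},\qquad S_i=\sum_aS[a]\in\V e^{\phi_i},\qquad Q_i=S_{i\,(0)}:\V\to\V e^{\phi_i}.
\]
The map $Q_i$ is a derivation, so its kernel is a vertex subalgebra.

\begin{lem}\label{scr}
$Q_i$ kills all $W_j[a]$. If $i$ is inner, it also kills the column currents.
\end{lem}

\begin{proof}
By \eqref{prop}, the nonzero contractions of $\varphi$ with the $\la$'s are
\[
\langle\varphi[c],\la_i[a]\rangle=\delta_{c,a}\,\ell(-x),\qquad
\langle\varphi[c],\la_{i+1}[a]\rangle=\delta_{c,a+1}\,\ell(x+\kappa h).
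\]
Hence
\[
Q_i\Lambda_i[a]=hS[a]\Lambda_i[a]=h\,(e^{-\kappa h\partial}S[a+1])\,\Lambda_{i+1}[a]=-Q_i\Lambda_{i+1}[a].
\]
So the terms of \eqref{Wj} which contain exactly one of $\Lambda_i,\Lambda_{i+1}$ cancel in pairs. For a term containing both, the contraction factor is, up to a shift of $x$,
\[
\Bigl(1+\frac{h}{x+\kappa h-h}\Bigr)\Bigl(1-\frac{h}{x+\kappa h}\Bigr)=1 .
\]
Such a term contributes no residue.
\end{proof}

Put $L_j=\frac1r\sum_{0\le c<a<r}\la_j[c]$. We have
\[
M_{i,i+1}=\sum_{a=0}^{r-1}\Lambda_i[0]\cdots\Lambda_i[a-1]\,\Lambda_{i+1}[a]\cdots\Lambda_{i+1}[r-1].
\]
Comparing ratios of consecutive terms, we find that on $\{z=0\}$ the classical part of $e^{-\phi_i}S_i$ is
\begin{equation}\label{Scl}
e^{L_{i+1}-L_i}M_{i,i+1}.
\end{equation}
The automorphism $\Gamma$ does not involve $b$ or $\phi_i$, so it extends to $\V e^{\phi_i}$. If $i$ is inner, then \eqref{Scl} lies in $I$, and we let $\bar S_i$ be $h^{-1}S_i$ modulo $\hbar$. Otherwise we let $\bar S_i$ be $S_i$ modulo $\hbar$. In both cases $\bar S_i\in\A e^{\phi_i}$, and $\bar Q_i=\bar S_{i\,(0)}$ kills $\Wl$.

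\begin{lem}\label{small}
A function of $\gamma$ killed by all inner $\bar Q_i$ is constant. A one-form killed by all inner $\bar Q_i$ is zero.
\end{lem}

\begin{proof}
Let $v_i$ be the vector field in $\bar S_i$. By \eqref{lead}, \eqref{Scl} and Lemma \ref{geo}(i), it is a unit times the field $\delta C_0=(E_{i+1,i}-E_{i+1,i+1})C_0$ on $\Phi$. These matrices generate the $d$-dimensional Lie algebra of lower triangular matrices in $\g_0$ with zero row sums. So the $v_i$ and their iterated brackets span the tangent space of $\Phi$. For a function $F$ and a one-form $\theta$ we have
\[
\bar Q_iF=v_i(F)\,e^{\phi_i},\qquad
\bar Q_i\theta=\bigl(\Lie_{v_i}\theta+\theta(v_i)\,\partial\phi_i\bigr)e^{\phi_i}.
\]
The first claim follows at once. For the second, $\theta(v_i)=0$ and $\Lie_{v_i}\theta=0$ imply that $\theta$ vanishes on all iterated brackets of the $v_i$.
\end{proof}

\subsection{Comparison with the Wakimoto realization}

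Let $k$ be arbitrary again. By Lemma \ref{geo}, the coset $BC_0$ identifies $\Phi$ with the formal neighbourhood of the base point in $B\backslash G_0$. On $\Phi$ we write $C_0=\bb\bn$, with $\bb\in B$ and $\bn$ lower unitriangular. We choose the bases $\gamma^\mu,\eta_\mu$ so that the $\gamma^\mu$ agree to first order with the entries of $\bn$.

By Lemma \ref{geo}(i), $C_0^{-1}C$ is constant on $\Phi$, and \eqref{orig} holds on all of $\Phi$. The equation $T=s$ gives $\sigma\bn=s^{-1}\bn s$. So $\sigma$ acts on $\A$ as in Section 2.1, and $\F'_u/\hbar\F'_u$ is the tensor product of $\F^W_u$ and a twisted Fock space of $\cS$.

For $\xi\in\g_0$, the function $-\tr\xi(C_0^{-1}\bar MC_0-1)\in I$ is the classical part of a normally ordered polynomial $P_\xi$ in the column currents. We choose $P_\xi$ linear in $\xi$, with coefficients independent of $k$. Let $J_\xi\in\A$ be $h^{-1}P_\xi$ modulo $\hbar$. Its coefficients are polynomials in $k$.

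\begin{prop}\label{wak}
There is a graded automorphism $\Theta$ of $\A$ which commutes with $\sigma$, is implemented by an invertible operator on $\F^W_u$, and satisfies $\Theta J_\xi=J^W_\xi$. For $K\ne0$ it extends to $\A e^{\phi_i}$ and transforms $\bar Q_i$ into a nonzero multiple of $Q^W_i$.
\end{prop}

\begin{proof}
\emph{Step 1: the currents modulo one-forms.}
On $Z$, the differential of $P_\xi^{(0)}$ is that of $m_X$ with $X=C_0\xi C_0^{-1}$. Since $\nu C_0\in C_0\xi+\bo C_0$, formulas \eqref{lead} and \eqref{ham} give
\[
J_\xi=v_\xi+\sum_jc_j(\xi)b_j+(\text{a one-form}),\qquad c_j(\xi)=\frac1r\sum_aX[a]_{jj}.
\]
Put $e_j[a]=X[a]_{jj}+\rho_j[a]$. By \eqref{rec} and \eqref{ham}, $e_j[a+1]-e_j[a]=v_\xi(\la_j[a])$. Summing \eqref{rec} over $a$ and using $\rho_1=0$ gives $\sum_a\rho_j[a]=0$. Hence $c_j(\xi)=e_j[0]+v_\xi(L_j)$. Moreover
\[
e_j[0]=\bigl(C_0\xi C_0^{-1}-v_\xi(C_0)C_0^{-1}\bigr)_{jj}=(\bn\xi\bn^{-1})_{jj}-v_\xi(\log\bb_{jj}).
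\]
Therefore
\begin{equation}\label{coc}
c_j(\xi)=(\bn\xi\bn^{-1})_{jj}+v_\xi(g_j),\qquad g_j=L_j-\log\bigl(\bb_{jj}/\bb_{jj}(0)\bigr).
\end{equation}
If $i$ is not inner, then on $\Phi$ we have
\[
M_{i,i+1}=(C_0fC_0^{-1})_{i,i+1}=\bb_{ii}\,\bb_{i+1,i+1}^{-1}\,(\bn f\bn^{-1})_{i,i+1}.
\]
By \eqref{Scl}, $\bar S_i$ is then a nonzero constant times
\begin{equation}\label{Sout}
e^{g_{i+1}-g_i}(\bn f\bn^{-1})_{i,i+1}\,e^{\phi_i}.
\end{equation}

\emph{Step 2: the affine relations.}
By \eqref{coc}, $J_{\xi\,(0)}J_{\xi'}-J_{[\xi,\xi']}$ is a one-form. So is $\sigma J_\xi-J_{s\xi s^{-1}}$, because $\sigma(C_0^{-1}\bar MC_0)=T^{-1}(C_0^{-1}\bar MC_0)T$. The product $J_{\xi\,(1)}J_{\xi'}$ is a function. For $K\ne0$, all three are killed by the inner $\bar Q_i$, by Lemma \ref{scr}. By Lemma \ref{small} the first two vanish and the third is constant. These identities are polynomial in $k$, so they also hold for $K=0$.

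\emph{Step 3: construction of $\Theta$.}
Suppose that $H\in\A$ is $\sigma$-invariant of weight one, and that each of its terms has more $\gamma$'s than $\beta$'s. Then $\exp H_{(0)}$ converges on $\A$ and on $\A e^{\phi_i}$. It is implemented on $\F^W_u$ by \eqref{zero}, since the zero mode of $H(\z)$ is nilpotent in each degree. We apply three automorphisms of this kind.

First, the change of coordinates from $\bn$ to $\gamma$ is $\sigma$-equivariant and tangent to the identity. It is therefore the exponential of an invariant vector field $H$ vanishing to second order. After applying $\exp H_{(0)}$ we have $\bn=1+\sum\gamma^{il}E_{il}$.

Second, take $H=\sum g_jb_j$. It is invariant by \eqref{coc} and Step 2. The automorphism $\exp H_{(0)}$ subtracts $v_\xi(g_j)$ from $c_j(\xi)$, and multiplies $F(\gamma)e^{\phi_i}$ by $e^{g_i-g_{i+1}}$. After applying it, \eqref{Sout} becomes $S^W_i$, and $\theta_\xi=J_\xi-J^W_\xi$ is a one-form.

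The third step is the usual argument with closed two-forms \cite{GMS}. The difference of the levels of $J$ and $J^W$ is the invariant form $\theta_\xi(v_{\xi'})+\theta_{\xi'}(v_\xi)$. Evaluating at the origin shows that it vanishes for $\xi,\xi'\in\bo$, so it is zero. As the $v_\xi$ span the tangent space, $\theta_\xi=\iota_{v_\xi}\Omega$ for a unique two-form $\Omega$, which is $\sigma$-invariant. Comparing the zeroth products gives
\[
\theta_{[\xi,\xi']}=\Lie_{v_\xi}\theta_{\xi'}-\iota_{v_{\xi'}}d\theta_\xi ,
\]
which says that $d\Omega=0$. Write $\Omega=dH$ with $H$ an invariant one-form. Then $H_{(0)}J_\xi=-\theta_\xi$, while $H_{(0)}$ kills one-forms and all $F(\gamma)e^{\phi_i}$. So $\exp H_{(0)}$ takes $J_\xi$ to $J^W_\xi$. Let $\Theta$ be the composite of the three automorphisms.

\emph{Step 4: the inner screening charges.}
Let $i$ be inner, and let $S$ be either $\Theta\bar S_i$ or $S^W_i$. Since $S_{(0)}J^W_\xi=0$, each $J^W_{\xi\,(0)}S$ is a total derivative $\partial(F(\gamma)e^{\phi_i})$. Taking $\xi$ diagonal, we see that the components of $S$ of nonzero torus weight are total derivatives. They do not affect $S_{(0)}$.

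The torus weights of $e^{\phi_i}$ and of the $\gamma^\mu$ are roots of $\bo$. So the component of weight zero has the form $ve^{\phi_i}$, where $v$ is a vector field and $v(0)$ is proportional to $\partial/\partial\gamma^{i+1,i}$. Total derivatives contain no $\beta$. Hence $v$ is the whole vector field part of $S$, so $v\neq0$, and $[v_\xi,v]=0$ for strictly lower triangular $\xi$. These $v_\xi$ span the tangent space, so $v$ is determined by $v(0)$. The two charges are therefore proportional.
\end{proof}

Put $\U=\Theta^{-1}(\Wk)\otimes\cS\subset\R_0$. Proposition \ref{wak} and (W3) give
\begin{equation}\label{upper}
\Wl\subset\U\qquad\text{for $k$ outside a countable set}.
\end{equation}

\subsection{Generators and proof of Theorem \ref{main}}

It remains to show that $\Wl=\U$ for every $k$. Let $d_1,\dots,d_{Nr}$ be the weights of the free generators of $\U$.

\begin{lem}\label{gen}
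There are polynomials $F_1,\dots,F_{Nr}$ in the $w_j[a]$ whose expansions in the variables $\gamma,\beta',b,\chi$ have the form $F_\alpha=h^{d_\alpha}(\bar F_\alpha+O(\hbar))$, where the $\bar F_\alpha$ have nonzero Jacobian.
\end{lem}

\begin{proof}
By Lemma \ref{geo}(i), the restrictions of the $w_j[a]$ to $Z$ depend only on $y$. By Lemma \ref{geo}(iii), their differentials span the $dy$. So suitable affine combinations of the $w_j[a]$ equal $\hbar\chi+O(h)$. This gives the $F_\alpha$ of weight $1/2$.

For the others, choose a graded complement $V$ to $[\g_{>0},f]$ in $\g$. The map $(\xi,v)\mapsto e^\xi(f+v)e^{-\xi}$ identifies the formal neighbourhood of $0$ in $\g_{>0}\times V$ with that of $f$ in $\g$. Let $\pi_\alpha$ be the coordinates of $v$ in a homogeneous basis of $V\cap\g_{\ge0}$, regarded as formal functions at $f$. They are invariant under conjugation by $\exp\g_{>0}$. Give the coordinates on $\g_j$, centred at $f$, the weight $j+1$. Then the $\pi_\alpha$ are homogeneous. For $j\ge0$ the space $V\cap\g_j$ is dual to $\g^f\cap\g_{-j}$, so their weights are the remaining $d_\alpha$.

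Write $C=C'e^\xi$, with $C'$ block upper triangular and $\xi\in\g_{>0}$. On $\Phi$ we have $\xi=0$ and $\bar C'=C_0$. The matrix $M'=C'^{-1}(M-1)C'$ lies in $\g_{\le0}$ and satisfies
\[
M'=f+O(\hbar),\qquad\bar M'=h(\mathcal J+O(\hbar)),
\]
where $\mathcal J$ is the limit of $h^{-1}C_0^{-1}(\bar M-1)C_0$. A monomial of weight $d_\alpha$ in the coordinates on $\g_{\le0}$ contains at least $d_\alpha$ coordinates on $\g_0$. Hence
\[
\pi_\alpha\bigl(C^{-1}MC-1\bigr)=\pi_\alpha(M')=h^{d_\alpha}\bigl(\pi_\alpha(f+\mathcal J)+O(\hbar)\bigr).
\]
Since $C^{-1}MC-1-f=O(\hbar)$, we can truncate $\pi_\alpha$ at a high order without changing this leading term. This gives a polynomial $F_\alpha$ in the $w_j[a]$.

We check the Jacobian in two steps. First, $\mathcal J=C_0^{-1}X'C_0$, where the entries of $X'\in\bo$ are obtained from $\beta',b$ by an invertible matrix over $\C[[\gamma]]$. So the map $(\gamma,\beta',b)\mapsto\mathcal J$ has invertible differential when $\gamma=0$ and $X'$ is regular semisimple. Second, the map $(\xi,X)\mapsto e^\xi(f+X)e^{-\xi}$ from $\g_{>0}\times\g_0$ to $f+\g_{\ge0}$ has invertible differential at $(0,X)$ for generic central $X\in\g_0$. On $f+\g_{\ge0}$ all weights are positive, so there the $\pi_\alpha$ are part of a polynomial coordinate system. Their restrictions to $f+\g_0$ thus have nonzero Jacobian.
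\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift $F_\alpha$ to a normally ordered polynomial $\hat F_\alpha$ in the $W_j[a]$. Consider the ordered, normally ordered monomials in the elements $(h\partial)^l\hat F_\alpha\in\W^0$, and assign the weight $l+d_\alpha$ to such a factor. The number $n_e$ of monomials of weight at most $e$ is the dimension of $\U$ in weights at most $e$.

Let $V_e$ be the image of $\W^0$ in $\R/h^e\hbar\R$. We claim that these $n_e$ monomials are independent in $V_e$, for every $k$. Given a nontrivial linear combination, let $l$ be the least total number of derivatives among the monomials which occur. By (C), the part of the combination with exactly $l$ derivatives in the variables $\gamma,\beta',b,\chi$ is the corresponding combination of commutative monomials in the $F_\alpha$ and their derivatives. By Lemma \ref{gen}, the $\bar F_\alpha$ and their derivatives are algebraically independent. So this part has a nonzero term of order $h^{e'}$ with $e'\le e$, which proves the claim.

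The kernel of the surjection $V_e\to V_{e-1/2}$ is the weight $e$ part of $\Wl$. For generic $k$, \eqref{upper} gives $\dim V_e\le n_e$. Together with the claim, this shows that $\Wl=\U$ for generic $k$.

The space $V_e$ is spanned by vectors whose coefficients are polynomials in $k$. Their minors of size $n_e+1$ vanish for generic $k$, and hence identically. So the monomials form a basis of $V_e$ for every $k$. It follows that each weight space of $\Wl$ has constant dimension and depends continuously on $k$. The same is true of $\U$, by (W2) and the polynomial dependence of the $J_\xi$ on $k$. Hence $\Wl=\U$ for every $k$. This proves (i). Since $\Theta$ is implemented on $\F^W_u$, (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{triv}}

The idea that a conformal vector restricts deformations which change the weight is familiar; compare \cite{BDK}. Let $\widehat\W$ be the closure of $\W\cap\R$ in $\R$. It satisfies $\widehat\W\cap\hbar\R=\hbar\widehat\W$, and its reduction is $\U$. The hypotheses make the contractions of the $b$ and of the $\chi$ nondegenerate. So $\U$ contains a $\sigma$-invariant conformal vector $\bar L$ of $\R_0$.

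By the same nondegeneracy, each generator $a$ among $\beta,\gamma,b,\chi$ has a dual $a^*\in\R$, linear in the generators and their derivatives, with $\langle a^*,a'\rangle=\delta_{aa'}/x^2$. By Wick's formula, $L'=\frac12\sum_aa\,a^*$ satisfies $L'_{(0)}=\partial$. We look for an element of $\widehat\W$ with this property.

Let $L\in\widehat\W$ be a lift of $\bar L$ of degree $2$. Suppose that $L-L'=\hbar^j(X+O(\hbar))$; then $X\in\R_0$ has weight $2+j/2$. The operator $\hbar^{-j}(L_{(0)}-\partial)$ preserves $\widehat\W$, so $X_{(0)}\bar L\in\U$. If $j=0$, then $X_{(0)}\bar L=0$. Skew-symmetry gives
\[
X_{(0)}\bar L=\partial\bigl((1+j/2)X+\partial X'\bigr)
\]
for some $X'\in\R_0$. In the Virasoro modules $\R_0$ and $\R_0/\U$, whose weights are bounded below, $\partial=\bar L_{-1}$ is injective on vectors of positive weight. Hence $X\in\U+\partial\R_0$, and $X\in\partial\R_0$ if $j=0$. We can therefore increase $j$ by adding a total derivative to $L'$ and, if $j>0$, an element of $\hbar^j\widehat\W$ to $L$. Passing to the limit and averaging over $\sigma$, we obtain an invariant lift $L\in\widehat\W$ of $\bar L$ with $L_{(0)}=\partial$.

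Now put $E=L_{(1)}-\deg$, where $\deg\hbar=-1/2$. The commutator formula gives
\[
[L_{(1)},P_{(n)}]=(L_{(1)}P)_{(n)}-(n+1)P_{(n)},
\]
so $E$ is a $\C$-linear derivation of all the products of $\widehat\W$. It acts on $\hbar^j\widehat\W/\hbar^{j+1}\widehat\W$ as the scalar $j/2$. Thus $E$ maps $\widehat\W$ into $\hbar\widehat\W$ and is bijective on $\hbar\widehat\W$. Its kernel is a $\sigma$-stable vertex subalgebra over $\C$ which maps isomorphically onto $\U$. Hence $\widehat\W\cong\U[[\hbar]]$. \qed

\begin{thebibliography}{99}

\bibitem{AKOS} H. Awata, H. Kubo, S. Odake and J. Shiraishi, Quantum $W_N$ algebras and Macdonald polynomials, Commun. Math. Phys. {\bf 179} (1996) 401--416.

\bibitem{BDK} B. Bakalov, A. De Sole and V. G. Kac, Computation of cohomology of vertex algebras, Jpn. J. Math. {\bf 16} (2021).

\bibitem{BBF} M. Bershtein, J.-E. Bourgine and E. Fursman, Deformed $W$-algebras and chiralized cluster seeds: subregular $W$-algebras and inverse quantum Hamiltonian reduction, arXiv:2606.30032.

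\bibitem{FF} B. Feigin and E. Frenkel, Quantum $W$-algebras and elliptic algebras, Commun. Math. Phys. {\bf 178} (1996) 653--678.

\bibitem{Fr} E. Frenkel, Wakimoto modules, opers and the center at the critical level, Adv. Math. {\bf 195} (2005) 297--404.

\bibitem{FRS} E. Frenkel, N. Reshetikhin and M. A. Semenov-Tian-Shansky, Drinfeld-Sokolov reduction for difference operators and deformations of $W$-algebras I, q-alg/9704011.

\bibitem{Ge} N. Genra, Screening operators and parabolic inductions for affine $W$-algebras (with an appendix by S. Nakatsuka), Adv. Math. {\bf 369} (2020), arXiv:1806.04417.

\bibitem{GMS} V. Gorbounov, F. Malikov and V. Schechtman, Gerbes of chiral differential operators II, Invent. Math. {\bf 155} (2004) 605--680.

\bibitem{HJKOS} Y. Hara, M. Jimbo, H. Konno, S. Odake and J. Shiraishi, On Lepowsky-Wilson's $\mZ$-algebra, math/0005203.

\bibitem{HJM} Y. Hara, N. Jing and K. Misra, BRST-resolution for principally graded Wakimoto module of $\slh$, math/0101226.

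\bibitem{Ha} K. Harada, Quantum deformation of Feigin-Semikhatov's $W$-algebras and 5d AGT correspondence with a simple surface operator, arXiv:2005.14174.

\bibitem{IOY} H. Itoyama, T. Oota and R. Yoshioka, $q$-Virasoro/$W$ algebra at root of unity and parafermions, arXiv:1408.4216.

\bibitem{KW} V. G. Kac and M. Wakimoto, Quantum reduction and representation theory of superconformal algebras, Adv. Math. {\bf 185} (2004) 400--458.

\bibitem{KT} H. Kanno and Y. Tachikawa, Instanton counting with a surface operator and the chain-saw quiver, arXiv:1105.0357.

\bibitem{LW} J. Lepowsky and R. L. Wilson, A new family of algebras underlying the Rogers-Ramanujan identities and generalizations, Proc. Natl. Acad. Sci. USA {\bf 78} (1981) 7254--7258.

\bibitem{Li} H. Li, $G$-equivariant $\phi$-coordinated quasi modules for quantum vertex algebras, J. Math. Phys. {\bf 54} (2013).

\bibitem{Sp} L. Spodyneiko, AGT correspondence, Ding-Iohara algebra at roots of unity and Lepowsky-Wilson construction, arXiv:1409.3465.

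\bibitem{Sz} M. Szczesny, Wakimoto modules for twisted affine Lie algebras, Math. Res. Lett. {\bf 9} (2002) 433--448.

\bibitem{Wak} M. Wakimoto, Fock representations of the affine Lie algebra $A_1^{(1)}$, Commun. Math. Phys. {\bf 104} (1986) 605--609.

\bibitem{Wy} N. Wyllard, $W$-algebras and surface operators in $N=2$ gauge theories, arXiv:1011.0289.

\end{thebibliography}

\end{document}
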